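\documentclass[a4paper,11pt]{amsart}
\usepackage[centering, totalwidth = 400pt, totalheight = 620pt]{geometry}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[shortlabels]{enumitem}
\usepackage[T1]{fontenc}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\def\CA{{\mathscr A}}
\def\CB{{\mathscr B}}
\def\CC{{\mathscr C}}
\def\CD{{\mathscr D}}
\def\CV{{\mathscr V}}
\def\CW{{\mathscr W}}
\newcommand{\Ra}{\Rightarrow}
\newcommand{\rra}{\rightrightarrows}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\tor}{\mathbin{\relbar\joinrel\mapstochar\joinrel\rightarrow}}

\begin{document}

\title{Splittings of absolute colimits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{18D20, 18C35, 18E13}
\keywords{absolute colimit, Cauchy module, finite presentation, $n$-permutability}

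\begin{abstract}
Garner and Street showed that an absolute colimit acquires an absolute
weight when its diagram is replaced by its full image, and asked whether
a finite extension of the diagram would do. For a finitely presentable
weight over a locally finitely presentable bicategory, we prove that a
finitely presented extension suffices, with relations linear in the new
morphisms. A literally finite one need not exist, even for ordinary
coequalisers. We then determine when one extension serves for all
diagrams. Over a Barr-exact closed base, this happens for reflexive
coequalisers just when the base is $n$-permutable for some $n$ and its
unit has a universal cover. It happens for all finite conical colimits
just when the base is moreover abelian.
\end{abstract}

\maketitle

\section*{Introduction}

A colimit is \emph{absolute} when every functor preserves it.
Par\'e~\cite{Par69,Par71} showed that, for ordinary and for additive
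categories, this is always caused by some extra morphisms satisfying
some equations. For instance, a cofork $a\colon Y\to Z$ under
$u,v\colon X\rra Y$ is an absolute coequaliser precisely when $a$ has a
section $b$ such that $1_Y$ and $ba$ are joined by a zigzag of relations
$ux\sim vx$ with $x\colon Y\to X$. Split coequalisers use a zigzag of
length one.

For enriched categories, Street~\cite{Str83} identified the weights all
of whose colimits are absolute as the left adjoint, or \emph{Cauchy},
modules, and Garner~\cite{Gar14} described colimits by such weights
diagrammatically. Garner and Street~\cite{GS} have now treated
individual colimits: a functor $F\colon\CB\to\CC$ has an absolute
$M$-weighted colimit just when the module $F\circ M$ is representable
(compare Arkor and McDermott~\cite{AM}). They deduce that, if
$J\colon\CB\to\CB'$ is the functor to the full image of $F$, then
$J\circ M$ is a Cauchy weight giving the same colimit.

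Now $\CB'$ contains every morphism of $\CC$ between the objects of the
diagram, so its size is not bounded in terms of $M$. By contrast,
Par\'e's conditions for coequalisers form a list fixed in advance, with
each entry finite. In Example~4.1 of~\cite{GS}, it is left open whether
this finiteness is special to coequalisers.

We show that it is not. Theorem~\ref{main} strengthens Theorems~1.1
and~3.1 of~\cite{GS} by attaching to $M$ a small set of
\emph{splittings}, independent of $F$ and $\CC$, such that an
$M$-weighted colimit is absolute exactly when its diagram admits one of
them. Each splitting extends $\CB$ so that the weight becomes Cauchy.
The splittings are finitely presentable when the base and the weight
are, and none of their relations involves a composite of two new
morphisms. If we do not insist on extending the original diagram, then
no hypothesis on the weight is needed to obtain a finite presentation
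(Theorem~\ref{anyweight}). One cannot replace ``finitely presented'' by
``finite'', even for coequalisers (Example~\ref{infinite}).

It is then natural to ask how many splittings are needed. Ordinary
coequalisers need infinitely many. Yet the cokernel of $d$ in an
additive category is additively absolute just when $dxd=d$ for some
$x$, so there one splitting is enough. Theorem~\ref{products} gives a
general criterion for one to be enough. Theorems~\ref{reflexive}
and~\ref{abelian} use it to classify the Barr-exact bases over which
this is so for reflexive coequalisers, and for all finite conical
colimits. The criterion also shows that the list of sufficient
conditions for absolute codescent objects begun in~\cite{GS} cannot be
completed to a finite exhaustive one.

\section{Finitary Par\'e}

We follow the conventions of~\cite{GS}. Categories are enriched in a
bicategory $\CW$, which has a small set of objects, complete and
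cocomplete homs, and right liftings and extensions. Small categories
and modules form a bicategory $\Mod$, whose composition we write as
juxtaposition; it preserves colimits in each variable. The identity
module of $\CB$ is written $\CB$. A functor $F\colon\CB\to\CC$ is
regarded as a module. It has a right adjoint $F^*$, with unit
$\eta_F\colon\CB\Ra F^*F=\CC(F,F)$ and counit $\varepsilon_F$. An object
$U$ of $\CW$ is regarded as a one-object category, so that an object of
$\CA$ is a functor $A\colon U\to\CA$, and $MA=M(-,A)$ for
$M\colon\CA\tor\CB$.

We use the following results, which are Theorems~1.1, 2.1 and~3.1
of~\cite{GS}.
\begin{enumerate}[(A)]
\item A cocone $M\Ra\CC(F,Z)$ exhibits $Z$ as an absolute $M$-weighted
colimit of $F$ if and only if its mate $FM\Ra Z$ is invertible.
\item $M$ is Cauchy if and only if each $MA$ is Cauchy, and if and only
if every $M$-weighted colimit is absolute.
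\item If $F$ has an absolute $M$-weighted colimit, and $F=F'J$ with $J$
the identity on objects and $F'$ fully faithful, then $JM$ is Cauchy.
\end{enumerate}

A \emph{pointed module} on $\CB$ is a module $K\colon\CB\tor\CB$ with a
morphism $k\colon\CB\Ra K$. The basic example is $\CC(F,F)$, pointed by
$\eta_F$. We say that $K$ \emph{splits} a module $L\colon U\tor\CB$ when
there are a module $N\colon\CB\tor U$ and morphisms
$\eta\colon 1_U\Ra NL$ and $\varepsilon\colon LN\Ra K$ with
\begin{equation}\label{split}
(\varepsilon L)\cdot(L\eta)=kL\colon L\Ra KL\ .
\end{equation}
This says that $kL$ is nuclear, in a bicategorical version of the sense
of Rowe~\cite{Rowe}. A \emph{splitting} of $M\colon\CA\tor\CB$ is a
pointed module which splits every $MA$. If $K$ is a splitting and
$K\Ra K'$ is a pointed morphism, then $K'$ is a splitting.

\begin{proposition}\label{nuclear}
For a module $M\colon\CA\tor\CB$ and a functor $F\colon\CB\to\CC$, the
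module $FM$ is Cauchy if and only if $\CC(F,F)$ is a splitting of $M$.
\end{proposition}

\begin{proof}
By (B) it is enough to treat a module $L\colon U\tor\CB$. Suppose
$FL\dashv R$ with unit $\eta$ and counit $\varepsilon'$. Put $N=RF$ and
$\varepsilon=(F^*\varepsilon'F)\cdot(\eta_FLRF)$. By interchange and a
triangle identity,
\[
(\varepsilon L)\cdot(L\eta)
=(F^*\varepsilon'FL)\cdot(F^*FL\eta)\cdot(\eta_FL)=\eta_FL\ .
\]

Conversely, suppose $N,\eta,\varepsilon$ satisfy~\eqref{split} with
$k=\eta_F$. Put $R=NF^*$ and
$\theta=(\varepsilon_FF)\cdot(F\varepsilon)\colon FLN\Ra F$, and define
\[
\eta'=(N\eta_FL)\cdot\eta\colon 1_U\Ra RFL\ ,\qquad
\varepsilon'=\varepsilon_F\cdot(\theta F^*)\colon FLR\Ra\CC\ .
\]
Then
\begin{align*}
(\varepsilon'FL)\cdot(FL\eta')
&=(\varepsilon_FFL)\cdot(F\eta_FL)\cdot(\theta L)\cdot(FL\eta)\\
&=(\theta L)\cdot(FL\eta)=(\varepsilon_FFL)\cdot(F\eta_FL)=1_{FL}\ ,
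\end{align*}
where the third equality uses~\eqref{split}. By Par\'e's observation
\cite[Exercise~IV.1.4]{CWM}, used in the same way in~\cite{GS}, this one
triangle identity makes $(R\varepsilon')\cdot(\eta'R)$ idempotent, and
splitting the idempotent gives a right adjoint for $FL$.
\end{proof}

An \emph{extension} of $\CB$ is an identity-on-objects functor
$J\colon\CB\to\CB'$. Extensions correspond, via $J\mapsto J^*J$, to
monads on $\CB$ in $\Mod$. Since composition of modules preserves
colimits, there is a free monad on each pointed module $K$
\cite[\S23]{Kel80}. Write $J_K\colon\CB\to\CB\langle K\rangle$ for the
corresponding extension. Its universal property is a bijection
\begin{equation}\label{free}
\{\,G\colon\CB\langle K\rangle\to\CC\text{ with }GJ_K=F\,\}
\ \cong\ \{\,\text{pointed morphisms }K\Ra\CC(F,F)\,\}\ .
\end{equation}
In particular there is a pointed morphism $K\Ra J_K^*J_K$. So by
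Proposition~\ref{nuclear}, \emph{$J_KM$ is Cauchy for every splitting
$K$ of $M$}.

Let $\lambda$ be an infinite regular cardinal. Call $\CW$ \emph{locally
$\lambda$-presentable} when its homs are so, and its
$\lambda$-presentable $1$-cells include the identities and are closed
under composition. Assume this. For objects $A$ of $\CA$ and $B$ of
$\CB$, and a $1$-cell $g$ of $\CW$ of the appropriate type, module
morphisms $BgA^*\Ra X$ correspond to $2$-cells $g\Ra X(B,A)$. Colimits
of modules are pointwise. Hence the $BgA^*$ with $g$
$\lambda$-presentable form a strong generator of $\Mod(\CA,\CB)$
consisting of $\lambda$-presentable objects. By the standard
theory~\cite[Chapter~1]{AR}, $\Mod(\CA,\CB)$ is locally
$\lambda$-presentable, and its $\lambda$-presentable objects are the
closure of these generators under $\lambda$-small colimits.

Pointed modules on $\CB$ form a coslice of $\Mod(\CB,\CB)$, which is
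again locally $\lambda$-presentable. When we call a pointed module
$\lambda$-presentable, we mean as an object of this coslice. An
extension is \emph{$\lambda$-presented} when it is
$\lambda$-presentable in the category of monads on $\CB$. The forgetful
functor from monads to pointed modules preserves filtered colimits, so
$J_K$ is $\lambda$-presented when $K$ is $\lambda$-presentable. Finally,
call $M\colon\CA\tor\CB$ a \emph{$\lambda$-presentable weight} when
$\CA$ has fewer than $\lambda$ objects and each $MA$ is a
$\lambda$-presentable module. No bound is placed on $\CB$.

The next proof is a descent to a finite stage, of the kind familiar from
\cite[\S8]{EGA}.

\begin{proposition}\label{compact}
Let $\CW$ be locally $\lambda$-presentable and $M$ a
$\lambda$-presentable weight. Every splitting $T$ of $M$ receives a
pointed morphism from a $\lambda$-presentable splitting of $M$.
\end{proposition}

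\begin{proof}
Write $T$ as a $\lambda$-directed colimit of $\lambda$-presentable
pointed modules $(K_i,k_i)$. This is also a colimit of modules. As $\CA$
has fewer than $\lambda$ objects, it suffices to show that each $L=MA$
is split by some $K_i$. Let $N,\eta,\varepsilon$ witness that $T$ splits
$L$.

Write $N$ as a $\lambda$-directed colimit of $\lambda$-presentable
modules $N_j$. Since $1_U$ is $\lambda$-presentable, $\eta$ factors
through some $N_jL$. Replacing $N$ by $N_j$, and restricting
$\varepsilon$ to $LN_j$, preserves~\eqref{split}. So we may suppose $N$
is $\lambda$-presentable.

The module $LN$ is then $\lambda$-presentable. Indeed, composition
preserves colimits in each variable, so we need only check this on
generators, and there we have $(Bg)(hB'^*)\cong B(gh)B'^*$. Thus
$\varepsilon$ factors through some $\varepsilon_i\colon LN\Ra K_i$.

The morphisms $(\varepsilon_iL)\cdot(L\eta)$ and $k_iL$ from $L$ to
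$K_iL$ become equal in $TL\cong\operatorname{colim}_iK_iL$. Since $L$ is
$\lambda$-presentable, they become equal in $K_{i'}L$ for some
$i'\geqslant i$. So $K_{i'}$ splits $L$.
\end{proof}

\begin{theorem}\label{main}
Let $\CW$ be locally $\lambda$-presentable, let $M\colon\CA\tor\CB$ be a
$\lambda$-presentable weight, and let $Z$ be an $M$-weighted colimit of
$F\colon\CB\to\CC$. The following conditions are equivalent:
\begin{enumerate}[(i)]
\item The colimit is absolute;
\item $\CC(F,F)$ is a splitting of $M$;
\item There is a pointed morphism $K\Ra\CC(F,F)$ for some
$\lambda$-presentable splitting $K$ of $M$;
\item $F=GJ$ for some $\lambda$-presented extension $J$ such that $JM$
is Cauchy.
\end{enumerate}
In \emph{(iv)}, $Z$ is the $JM$-weighted colimit of $G$, and we may take
$J=J_K$ with $K$ as in \emph{(iii)}. The equivalence of \emph{(i)} and
\emph{(ii)} holds without the presentability hypotheses.
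\end{theorem}

\begin{proof}
\emph{(i) $\Ra$ (ii)}: By (A), $FM\cong Z$, which is Cauchy. Apply
Proposition~\ref{nuclear}.

\emph{(ii) $\Ra$ (iii)} is Proposition~\ref{compact}.

\emph{(iii) $\Ra$ (iv)}: Take $J=J_K$ and use~\eqref{free}.

\emph{(iv) $\Ra$ (i)}: The $M$-weighted colimit of $F$ is defined by
$Z^*\cong\CC(FM,1)$, so it depends only on the module $FM\cong G(JM)$.
Hence $Z$ is the $JM$-weighted colimit of $G$. This colimit is absolute
by (B). So $FM\cong Z$ by (A), and the original colimit is absolute by
(A) again.

For the last sentence, run the last two steps with $K=\CC(F,F)$.
\end{proof}

The case $\lambda=\aleph_0$ answers the question of~\cite{GS}. Since
$\lambda$ may be raised at will, the theorem applies to every weight
over a locally presentable base. Up to isomorphism, the $K$ in (iii)
form a small set depending only on $M$. Each is presented as a
\emph{module} on $\CB$, so its relations compose new morphisms only with
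morphisms of $\CB$. This is the linearity mentioned in the abstract.

For weights which are not finitely presentable, we can still obtain a
finite presentation by discarding part of the diagram. Call a category
\emph{finitely presented} when it is a finitely presented extension of a
finite coproduct of one-object categories $U$. Such categories are
closed under finite coproducts, and under
$\CD\mapsto\CD\langle K\rangle$ for finitely presentable $K$.

\begin{theorem}\label{anyweight}
Let $\CW$ be locally finitely presentable and $M\colon U\tor\CB$ any
module. If $Z$ is an absolute $M$-weighted colimit of
$F\colon\CB\to\CC$, then $Z$ is the colimit, by a Cauchy weight, of a
functor $G\colon\CD\to\CC$, where $\CD$ is finitely presented and each
object $GD$ has the form $FB$.
\end{theorem}

\begin{proof}
Factorise $F=F'J$ through $\CB'$ as in (C), so that $JM$ has a right
adjoint $R$. Morphisms $JM\Ra X$ correspond to $2$-cells $1_U\Ra RX$, so
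$JM$ is finitely presentable.

Say that a module $U\tor\CB'$ \emph{descends} if it is isomorphic to
$HL$, for a finitely presented $\CD$, a functor $H\colon\CD\to\CB'$ and
a finitely presentable $L\colon U\tor\CD$. We claim that all finitely
presentable modules descend. Note that composing with a functor
preserves finite presentability of modules, because it has a
cocontinuous right adjoint.

The generators $Bg$ descend. By taking coproducts of categories,
finitely many descending modules can be made to descend along the same
$H$. In particular, their coproduct descends. Now take a parallel pair
$HL_0\rra HL_1$. Write $H^*H$ as a filtered colimit of finitely
presentable pointed modules on $\CD$. The transposed pair
$L_0\rra H^*HL_1$ factors through $KL_1$ for one of these, say $K$.
By~\eqref{free} we have $H=H'J_K$. The pair
$L_0\rra KL_1\Ra J_K^*J_KL_1$ transposes to a pair $J_KL_0\rra J_KL_1$,
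which $H'$ carries to the given one. So the coequaliser of the given
pair descends along $H'$. This proves the claim.

Thus $JM\cong HL$ as above. Since $HL$ is Cauchy,
Propositions~\ref{nuclear} and~\ref{compact} give a finitely presentable
splitting $K$ of $L$ with $H=H'J_K$. Put
$G=F'H'\colon\CD\langle K\rangle\to\CC$. Then $J_KL$ is Cauchy and
$G(J_KL)\cong FM\cong Z$, and (A) finishes the proof.
\end{proof}

\section{One splitting $\Leftrightarrow$ stability under products}

From now on the base is a symmetric monoidal category $\CV$, with unit
$I$, which is locally finitely presentable as a closed
category~\cite{Kel82}. Weights are functors
$M\colon\CB^{\mathrm{op}}\to\CV$, and $M\star G$ denotes the weighted
colimit of $G\colon\CB\to\CV$.

The component at $W\in\CC$ of the mate in (A) is the comparison
$M\star\CC(W,F-)\to\CC(W,Z)$. So a cocone is an absolute colimit just
when every $\CC(W,-)$ sends it to a colimit. This fact and
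Theorem~\ref{main} extend to large $\CC$, on passing to a small full
subcategory containing the cocone. In particular, a colimit in the
$\CV$-category $\CV$ is absolute just when each internal hom $[W,-]$
preserves it. This is what ``absolute'' will mean for colimits in $\CV$.

A set of splittings of $M$ is \emph{complete} if every functor with an
absolute $M$-weighted colimit factors through $J_K$ for some $K$ in the
set. By Theorem~\ref{main}, small complete sets exist. A splitting $K$
is \emph{generic} if $\{K\}$ is complete. Nothing would be gained by
allowing, in place of the $J_K$, arbitrary functors $J$ with $JM$
Cauchy: for then $K=J^*J$ is a splitting and $J$ factors through $J_K$.

\begin{theorem}\label{products}
The following conditions on a weight $M$ are equivalent:
\begin{enumerate}[(i)]
\item $M$ has a generic splitting;
\item For every small family of functors $G_s\colon\CB\to\CV$ whose
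$M$-weighted colimits are absolute, the comparison
\begin{equation}\label{comparison}
\textstyle M\star\prod_sG_s\longrightarrow\prod_sM\star G_s
\end{equation}
is invertible;
\item For every small family of functors $F_s\colon\CB\to\CC_s$ with
absolute $M$-weighted colimits, the induced
$F\colon\CB\to\prod_s\CC_s$ has an absolute $M$-weighted colimit.
\end{enumerate}
If $M$ is finitely presentable, the splitting in \emph{(i)} may be taken
finitely presentable. If $M$ merely has a finite complete set of
splittings, then each family as in \emph{(ii)} can be partitioned into
finitely many subfamilies for which \eqref{comparison} is invertible.
\end{theorem}

\begin{proof}
\emph{(i) $\Ra$ (ii)}: Suppose $G_s=G'_sJ_K$ for all $s$, with $K$ a
splitting. Then~\eqref{comparison} is isomorphic to the comparison for
the weight $J_KM$ and the functors $G'_s$. As $J_KM$ is Cauchy,
$J_KM\star-$ is a weighted limit functor, so it preserves products. The
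same argument proves the last sentence of the theorem, on sorting the
$G_s$ according to the splitting they admit.

\emph{(ii) $\Ra$ (iii)}: The colimit cocones, with vertices $Z_s$, form
a cocone under $F$. The representable functor at $(W_s)_s$ sends it to
the product of their images under the $\CC_s(W_s,-)$. These images are
absolute colimits, so their product is a colimit by (ii).

\emph{(iii) $\Ra$ (i)}: Take a small complete set $\{K_s\}$ and write
$J_s=J_{K_s}$. Let $\CC_s$ be the full subcategory of presheaves on
$\CB\langle K_s\rangle$ consisting of the representables and $J_sM$. Let
$F_s$ be $J_s$ followed by the Yoneda embedding. Since $J_sM$ is Cauchy,
it is an absolute $M$-weighted colimit of $F_s$. By (iii) and
Theorem~\ref{main},
\[
\textstyle K=F^*F\cong\prod_sJ_s^*J_s
\]
is a splitting of $M$. Any $H$ with an absolute $M$-weighted colimit
factors through some $J_s$, giving pointed morphisms
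$K\Ra J_s^*J_s\Ra H^*H$. So $K$ is generic. A splitting with a pointed
morphism to $K$ is also generic, so Proposition~\ref{compact} gives the
statement on finite presentability.
\end{proof}

\section{Par\'e $\wedge$ Mal'tsev}

In this section, the underlying category of $\CV$ is also assumed to be
Barr-exact~\cite{Barr}. We call its regular epimorphisms \emph{covers}.
They are stable under pullback and under each $W\otimes-$, and $g$ is a
cover whenever some $gf$ is. A \emph{universal cover} of $I$ is a cover
$p\colon P\to I$ which factors through every cover of $I$. In an abelian
category this is a projective effacement in Grothendieck's
sense~\cite{Tohoku}. Any cover with regular projective domain is
universal.

Recall that $\CV$ is \emph{$n$-permutable} when, for all equivalence
relations $E,E'$ on an object, the alternating composites $EE'E\cdots$
and $E'EE'\cdots$ with $n$ factors agree. The case $n=2$ is the Mal'tsev
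condition. We use the fact that $\CV$ is $n$-permutable for some $n$ if
and only if there is an $m\geqslant1$ with
\begin{equation}\label{bounded}
R^{m+1}=R^m\quad\text{for every reflexive symmetric relation }R\ .
\end{equation}
Indeed, Carboni, Kelly and Pedicchio \cite[Theorem~3.5]{CKP} show that
$n$-permutability makes $R^{n-1}$ an equivalence relation. Conversely,
apply~\eqref{bounded} to $R=EE'\cap E'E$, which contains $E$ and $E'$.
This gives $(E'E)^m\leqslant R^{2m}=R^m\leqslant(EE')^m$, and the
reverse inclusion follows by symmetry.

For a reflexive pair $u,v\colon X\rra Y$, let $X^{(m)}$ be the finite
limit which classifies \emph{zigzags} $(x_1,\dots,x_{2m})$ in $X$,
meaning that
\[
vx_1=vx_2\ ,\quad ux_2=ux_3\ ,\quad\dots\ ,\quad vx_{2m-1}=vx_{2m}\ .
\]
Let $\partial_m\colon X^{(m)}\to Y\times Y$ send a zigzag to its
\emph{ends} $(ux_1,ux_{2m})$. The image $S$ of $\partial_1$ is reflexive
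and symmetric, and the image of $\partial_m$ is $S^m$. Since filtered
colimits commute with finite limits, the colimit of the chain $(S^m)$ is
an equivalence relation, the least one through which $(u,v)$ factors. By
exactness,
\begin{equation}\label{kernel}
\text{the kernel pair of the coequaliser of $u,v$ is }
\operatorname{colim}_mS^m\ .
\end{equation}

\begin{theorem}\label{reflexive}
For Barr-exact $\CV$, the following conditions are equivalent:
\begin{enumerate}[(i)]
\item The weight for reflexive coequalisers has a generic splitting;
\item That weight has a finite complete set of splittings;
\item $\CV$ is $n$-permutable for some $n$, and $I$ has a universal
cover.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{(i) $\Ra$ (ii)} is trivial.

\emph{(ii) $\Ra$ (iii)}: We first construct the universal cover. Let
$a\colon A\to I$ be a cover. For any $W$, the cover $a\otimes[W,I]$
factors as
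\[
A\otimes[W,I]\longrightarrow[W,A]\xrightarrow{[W,a]}[W,I]\ ,
\]
so $[W,a]$ is a cover. As $[W,-]$ preserves kernel pairs, $a$ is an
absolute coequaliser of its kernel pair.

Write $A$ as a filtered colimit of finitely presentable objects. Their
images in $I$ have directed union $I$. Since $I$ is finitely
presentable, one of them covers $I$. It therefore suffices to find a
cover which factors through each cover of $I$ with finitely presentable
domain. Up to isomorphism these form a small family
$(a_s\colon A_s\to I)$. By Theorem~\ref{products}, it has a finite
partition such that, for each part, $\prod a_s\colon\prod A_s\to\prod I$
is a coequaliser. Pulling back along the diagonal $I\to\prod I$ gives a
cover of $I$ which factors through every member of that part. The fibre
product over $I$ of these finitely many covers is universal.

For permutability, consider the sets $Y_n=\{0,\dots,n\}$ and
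$X_n=\{(i,j)\in Y_n^2:|i-j|\leqslant1\}$. The projections
$u,v\colon X_n\rra Y_n$ form a reflexive pair with coequaliser $1$. The
maps $y_k(i)=\max(i-k,0)$ run from the identity $y_0$ to the constant
$y_n$, and each $(y_{k-1},y_k)$ is a map $Y_n\to X_n$. By Par\'e's
criterion, recalled in the Introduction, every ordinary functor
preserves this coequaliser. Taking copowers of $I$, we get an absolute
reflexive coequaliser
\[
X_n\cdot I\rra Y_n\cdot I\longrightarrow I
\]
in $\CV$. By Theorem~\ref{products}, the product of these diagrams over
some infinite set of values of $n$ is a coequaliser.

Write $\iota_i\colon I\to Y_n\cdot I$ for the coprojections. This
coequaliser identifies the maps $(\iota_0)_n$ and $(\iota_n)_n$ from $I$
to $\prod_nY_n\cdot I$. By~\eqref{kernel} and finite presentability of
$I$, the pair they form factors through the image of some $\partial_m$.
So it lifts through $\partial_m$ after precomposition with a cover.
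Projecting to a factor with $n>2m$, we obtain:
\begin{enumerate}
\item[$(*)$] For some $n>2m$ and some cover $c\colon Q\to I$, there is a
zigzag $Q\to(X_n\cdot I)^{(m)}$ with ends $\iota_0c$ and $\iota_nc$.
\end{enumerate}
Now let $R$ be a reflexive symmetric relation on an object $A$. Let $W$
be the object of $R$-paths of length $n$, with vertices
$w_0,\dots,w_n\colon W\to A$. These induce $w\colon Y_n\cdot W\to A$,
and the resulting pair $X_n\cdot W\rra A$ factors through $R$. Tensor
the zigzag in $(*)$ with $W$ and compose with $w$. This gives an
$R$-path of length $2m$ from $w_0(c\otimes W)$ to $w_n(c\otimes W)$. As
$c\otimes W$ is a cover, $(w_0,w_n)$ factors through $R^{2m}$. Hence
$R^{2m+1}\leqslant R^n\leqslant R^{2m}$, which is~\eqref{bounded} with
$2m$ in place of $m$.

\emph{(iii) $\Ra$ (i)}: Let $p\colon P\to I$ be a universal cover, and
let $m$ satisfy~\eqref{bounded}. Call $f\colon A\to B$ an \emph{internal
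cover} if every $[W,f]$ is a cover. In that case, the pullback of
$[B,f]$ along the name $I\to[B,B]$ of the identity is a cover of $I$,
and $p$ factors through it. Transposing, $p\otimes B$ factors through
$f$. Given a family of internal covers $f_s\colon A_s\to B_s$, it
follows that the cover $p\otimes\prod B_s$ factors through $\prod f_s$.
So any product of internal covers is a cover.

Consider absolute reflexive coequalisers
$X_s\rra Y_s\xrightarrow{q_s}Z_s$, and let $E_s$ be the kernel pair of
$q_s$. Each $[W,-]$ preserves these coequalisers and all finite limits.
So $q_s$ is an internal cover. By~\eqref{bounded} and~\eqref{kernel},
applied to $[W,X_s]\rra[W,Y_s]$, the map
$\partial_m\colon X_s^{(m)}\to E_s$ is an internal cover too. Therefore
$\prod q_s$ is a cover, and its kernel pair $\prod E_s$ is covered by
$\prod X_s^{(m)}=(\prod X_s)^{(m)}$.

A map which coequalises $\prod X_s\rra\prod Y_s$ identifies the ends of
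every zigzag. So it coequalises $\prod E_s\rra\prod Y_s$, and factors
uniquely through $\prod q_s$. This verifies
Theorem~\ref{products}(ii).
\end{proof}

If we ask the same of pushouts, the base is forced to be additive.

\begin{theorem}\label{abelian}
For Barr-exact $\CV$, the following conditions are equivalent:
\begin{enumerate}[(i)]
\item The weight for pushouts has a generic splitting;
\item The weight for conical colimits of each finite shape has a generic
splitting;
\item $\CV$ is abelian, and $I$ has a universal cover.
\end{enumerate}
If $\CV$ has a strong generator of dualisable objects, they are also
equivalent to:
\begin{enumerate}[(i),start=4]
\item Every finitely presentable weight has a generic splitting;
\item $\CV$ is abelian, and small products in $\CV$ are exact.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{(iv) $\Ra$ (ii) $\Ra$ (i)} are trivial.

\emph{(i) $\Ra$ (iii)}: By Theorem~\ref{products}, products of absolute
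pushouts in $\CV$ are pushouts. The coequaliser of a reflexive pair is
also its pushout, so products of absolute reflexive coequalisers are
coequalisers. Thus the conditions of Theorem~\ref{reflexive} hold, and
so does statement $(*)$ from its proof. An exact additive category is
abelian by Tierney's theorem~\cite{Barr}, so it remains to prove
additivity.

The spans $A\leftarrow0\to0$ and $0\leftarrow0\to B$ each have an
identity leg, so their pushouts $A$ and $B$ are absolute. Hence
\begin{equation}\label{span}
A\times0\longleftarrow0\times0\longrightarrow0\times B
\quad\text{has pushout}\quad A\times B\ .
\end{equation}
For $A=B=1$, this span is the reflexive pair of projections
$0\times0\rra0$. So $0\to1$ is a cover. Pulling back along $I\to1$, we
get a cover $e\colon E\to I$ and a map $f\colon E\to0$. For any
$g\colon T\to0$, the composite
\[
T\otimes E\xrightarrow{T\otimes e}T\xrightarrow{\ g\ }0
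\]
is $g\otimes E$ followed by the unique map from the initial object
$0\otimes E$ to $0$. That unique map factors through $0\otimes f$. So
the composite also equals
\[
T\otimes E\xrightarrow{T\otimes f}T\otimes0
\xrightarrow{g\otimes0}0\otimes0\cong0\ ,
\]
which is independent of $g$ because $T\otimes0$ is initial. Since
$T\otimes e$ is epimorphic, there is at most one such $g$. So the cover
$0\to1$ is monomorphic, and $0\cong1$. Now~\eqref{span} says that $\CV$
has biproducts. Its hom-sets are therefore commutative monoids.

That permutability now yields negatives is akin to the symmetry of
preorders in $n$-permutable categories~\cite{MRV}; we argue directly
from $(*)$. Let $\Lambda$ be the monoid of maps $Q\to I$. For a finite
set $Y$, maps $Q\to Y\cdot I$ are elements of $\Lambda^Y$, and functions
between finite sets act by summing over fibres. Define the
\emph{support} of an element of $\Lambda^Y$ to be the set of indices at
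which it has no additive inverse. A finite sum in $\Lambda$ is
invertible just when every summand is. So, for $x\in\Lambda^{X_n}$, the
supports of $ux$ and $vx$ are the images under $u$ and $v$ of the
support of $x$. They are thus both empty, or have maxima differing by at
most $1$.

If $c$ had no additive inverse, the ends of the zigzag in $(*)$ would
have supports $\{0\}$ and $\{n\}$. This is impossible, since $n>2m$. So
$c+c'=0$ for some $c'$. By uniqueness of inverses, $c'$ coequalises the
kernel pair of $c$. Hence $c'=rc$ for some $r\colon I\to I$, and
$1_I+r=0$. Each $A\otimes-$ preserves biproducts, and so sums of maps.
Thus $A\otimes r$ is a negative for $1_A$, and $\CV$ is additive.

\emph{(iii) $\Ra$ (ii), and (iii) $\Ra$ (iv) given dualisable
generators}: A finite conical weight is the cokernel of a map between
finite direct sums of representables. Given dualisable generators, any
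finitely presentable weight is the cokernel of a map between finite
direct sums of weights $D\otimes\CB(-,B)$ with $D$ dualisable. All these
direct sums are Cauchy. The cokernel of $d\colon N\to M_0$ is the
coequaliser of the reflexive pair $[d,1],[0,1]\colon N\oplus M_0\rra
M_0$. So in both cases, our weight $M$ is the coequaliser of a reflexive
pair $M_1\rra M_0$ of Cauchy weights.

Let $G_s\colon\CB\to\CV$ have absolute $M$-weighted colimits. The
reflexive coequaliser
\[
M_1\star G_s\rra M_0\star G_s\longrightarrow M\star G_s
\]
is absolute, since $[W,-]$ takes it to the corresponding coequaliser for
the functor $[W,G_s-]$. Abelian categories are $2$-permutable, so by
Theorems~\ref{reflexive} and~\ref{products} the product of these
diagrams is a coequaliser. As $M_0\star-$ and $M_1\star-$ preserve
products, this says that~\eqref{comparison} is invertible.

\emph{(v) $\Ra$ (iii)}: The product of the covers of $I$ with finitely
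presentable domain is a cover. As in the proof of
Theorem~\ref{reflexive}, its pullback along the diagonal is a universal
cover.

\emph{(iii) $\Ra$ (v) given dualisable generators}: Let $p$ be a
universal cover. Take covers $f_s\colon A_s\to B_s$, a dualisable $D$,
and a map $g\colon D\to\prod B_s$. Each component of $g$ transposes to a
map $I\to D^*\otimes B_s$, whose composite with $p$ lifts through the
cover $D^*\otimes f_s$. So $g(D\otimes p)$ lifts through $\prod f_s$.
Hence $g$ factors through the image of $\prod f_s$. Since such $D$
generate, $\prod f_s$ is a cover.
\end{proof}

\section{Examples}

\begin{example}\label{infinite}
Let $\CV=\mathrm{Set}$, let $\CB$ be the parallel pair
$u,v\colon X\rra Y$, and let $M$ be terminal. Each of Par\'e's zigzags
gives a finitely presentable splitting. Its generators are
$e\colon Y\to Y$ and $x_1,\dots,x_n\colon Y\to X$. Its relations are
$eu=ev$, together with those saying that the $x_i$ join $1_Y$ to $e$.
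Example~4.1 of~\cite{GS} speaks of a \emph{finite} extension of $\CB$ in
which $M$ becomes absolute. We show that this has to be read as
``finitely presented''.

Let $Y=\mathbb N$, let $X=\mathbb N+\mathbb N$ with coprojections
$x,y\colon Y\to X$, and let $Z=1$. Let $t\colon Y\to Y$ be the
successor, $a\colon Y\to Z$ the unique map, and $b\colon Z\to Y$ the
element $0$. Put
\[
e=ba\ ,\qquad u=[1_Y,t]\ ,\qquad v=[t,e]\ .
\]
Let $\CC$ be the subcategory of $\mathrm{Set}$ generated by
$u,v,x,y,a,b$, and let $F\colon\CB\to\CC$ pick out $u,v$. We have
$ab=1$, $ux=1$, $vx=uy$ and $vy=ba$, so $a$ is an absolute coequaliser
of $u$ and $v$. The endomorphisms of $Y$ in $\CC$ are the powers of $t$
and the constants. Each map $Y\to X$ in $\CC$ is $xs$ or $ys$ for such
an endomorphism $s$.

Suppose $F=GJ$, where $J\colon\CB\to\CB'$ is any functor with $JM$
Cauchy. The presheaf $JM$ is the coequaliser of $\CB'(-,Ju)$ and
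$\CB'(-,Jv)$. It is projective, so the quotient map $\CB'(-,JY)\to JM$
has a section. This yields an $e'\colon JY\to JY$ with
$e'\circ Ju=e'\circ Jv$ which is joined to the identity by a zigzag.
Since $u\neq v$, we have $Ge'\neq1_Y$. So some $z\colon Y\to X$ in
$G(\CB'(JY,JX))$ has $\{uz,vz\}=\{1_Y,w\}$ with $w\neq1_Y$.

Now $(uz,vz)$ is either $(s,ts)$ or $(ts,e)$, and neither $ts$ nor $e$
is surjective. Therefore $s=1_Y$ and $w=t$. So $t$, and with it every
power of $t$, lies in the image of $\CB'(JY,JY)$. That hom-set is
infinite.
\end{example}

\begin{example}
Let $\CV=\mathrm{Cat}$, and let $M$ be the weight for codescent objects
of \cite[Example~4.4]{GS}. A diagram consists of three maps $W\to X$,
two maps $d,c\colon X\to Y$ and a common section $i$ of $d$ and $c$,
subject to simplicial identities. For a diagram in $\mathrm{Cat}$ with
$Y=\mathbf 1$, the codescent object is a monoid. It has one generator
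for each connected component of $X$, the generator for the component of
$i$ is trivial, and there is one further relation for each object of
$W$.

Take $W=\varnothing$ and $Y=\mathbf 1$. Let $X_n$ be the poset
$0\to1\leftarrow2\to\cdots n$, with $i$ picking out $0$. Consecutive
endofunctors $\min(-,k)$ of $X_n$ are comparable, so $[T,X_n]$ is
connected for every category $T$. Hence the codescent object is
$\mathbf 1$, and every $[T,-]$ preserves it. However, in the product of
the $X_n$ over any infinite set of values of $n$, the objects $(0)_n$
and $(n)_n$ lie in different components. So the product diagram has a
non-trivial free monoid as its codescent object.

By Theorem~\ref{products}, $M$ has no finite complete set of splittings.
A sufficient condition for absoluteness which asks for $1$-cells and
$2$-cells satisfying equations, as do the four in~\cite{GS}, says that
the diagram factors through a fixed $J$ with $JM$ Cauchy. So no finite
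list of such conditions is exhaustive.
\end{example}

\begin{example}
If $\CV$ is the category of algebras for a finitary commutative theory,
then $1_I$ is a universal cover. So reflexive coequalisers have a
generic splitting just when the variety is $n$-permutable for some $n$.
The relation $|i-j|\leqslant1$ on $(\mathbb N,\max,0)$
violates~\eqref{bounded} for every $m$. Thus infinitely many splittings
are needed over sets, pointed sets, commutative monoids and
semilattices. Affine spaces over a field form a Mal'tsev variety which
is not abelian. Over this base, reflexive coequalisers have a generic
splitting but pushouts do not.
\end{example}

\begin{example}
Modules, graded modules and chain complexes over a commutative ring have
dualisable generators and exact products. So over these bases every
finitely presentable weight has a finitely presentable generic
splitting. For cokernels in the dg case, compare the protosplittings of
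Nikoli\'c, Street and Tendas~\cite{NST}.

An abelian base is not enough. Let $\CV$ consist of the quasi-coherent
sheaves on a quasi-projective variety $S$ over a field; it is generated
by line bundles. Kanda~\cite{Kanda} proved that, for a noetherian scheme
with an ample family of line bundles, products of quasi-coherent sheaves
are exact only when the scheme is affine. So by Theorem~\ref{abelian},
all finitely presentable weights have generic splittings if and only if
$S$ is affine. Otherwise $I$ has no universal cover, and
Theorem~\ref{reflexive} shows that reflexive coequalisers already need
infinitely many.
\end{example}

\section{Remarks on the hypotheses}

We finish by showing that two of our assumptions cannot be dropped. The
first is finite presentability of the weight in the case
$\lambda=\aleph_0$ of Theorem~\ref{main}. This is why
Theorem~\ref{anyweight} does not keep the original weight.

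\begin{proposition}
Over $\CV=\mathrm{Ab}$, there are a weight $M$ and a functor $F$ with an
absolute $M$-weighted colimit, such that $F$ factors through no finitely
presented extension $J$ with $JM$ Cauchy.
\end{proposition}

\begin{proof}
Let $F$ be the ring homomorphism $\mathbb Z\to\mathbb Q$, and let
$M=\mathbb Q$. Then $FM=\mathbb Q\otimes\mathbb Q\cong\mathbb Q$ is
representable. A finitely presented ring mapping to $\mathbb Q$ has
image $\mathbb Z[1/n]$ for some $n$. If $M$ became Cauchy over that
ring, then $\mathbb Q$ would be a finitely generated
$\mathbb Z[1/n]$-module, which it is not.
\end{proof}

The second is exactness in Theorem~\ref{abelian}. For bases which are
not exact, we have the criterion of Theorem~\ref{products}, but no
structural classification.

\begin{proposition}
Over the non-additive base $\CV$ of cancellative commutative monoids,
every finitely presentable weight has a generic splitting.
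\end{proposition}

\begin{proof}
Here $\CV$ is a reflective exponential ideal in commutative monoids,
closed under filtered colimits. So it is locally finitely presentable as
a closed category, with the unit $\mathbb N$ as a strong generator. Its
finite coproducts are products. The coequaliser of $u,v\colon X\rra Y$
is the image of $Y$ in the coequaliser of the group completions. That
is, it identifies $y$ and $y'$ just when
\[
y+ux+vx'=y'+vx+ux'\quad\text{for some }x,x'\in X\ .
\]
From this description, finite conical colimits commute with all small
products in $\CV$. Every finitely presentable weight lies in the closure
of the representables under finite conical colimits.
So~\eqref{comparison} is invertible for all such weights and all
families, and Theorem~\ref{products} applies.
\end{proof}

\end{document}
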